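\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\de}{\partial}
\newcommand{\Image}{\operatorname{Im}}

\begin{document}

\title{A Moishezon Calabi-Yau threefold with cocompact monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

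\begin{abstract}
We construct a simply connected Moishezon Calabi-Yau threefold with $h^{2,1}=1$ whose periods move on a
compact Shimura curve. It is therefore not rigid, and yet all its degenerations have finite monodromy.
The threefold is a small resolution of a projective variety with two nodes and is not K\"ahler;
the existence of a K\"ahler example is left open.
\end{abstract}

\maketitle

\section*{Introduction}

An elliptic curve can be deformed until one of its cycles is pinched, and a loop around the pinched curve acts on
cohomology with infinite order. Much of what is expected of Calabi-Yau threefolds assumes that they behave in the
same way. Mirror symmetry starts from a degeneration with maximally unipotent monodromy \cite{Mor}, conifold
transitions start from a Picard-Lefschetz transformation, and the non-compactness of moduli spaces is one of the
guiding principles of \cite{OV,Ce}. The weakest form of this expectation is a positive answer to the following
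question:
\begin{center}
\emph{does every non-rigid Calabi-Yau threefold admit a degeneration\\ whose monodromy on $H^3$ has infinite order?}
\end{center}

Stronger forms are known to fail. Rohde \cite{Ro} found families without maximally unipotent monodromy, and further
examples of the same kind appear in \cite{GvG,Ga,SXZ}. They are parametrized by ball quotients, but these quotients
have cusps. Cynk and van Straten \cite{CvS} found such families with a Picard-Fuchs equation of order four. There are
even one-parameter families in which every boundary point lies at finite Weil-Petersson distance, see
\cite[Sec.~2.4.1]{Mo}. Finite distance is a weaker condition than finite monodromy, since conifold points satisfy the
former and not the latter \cite{Wa}. We know of no earlier non-rigid example, K\"ahler or not, in which all the
local monodromies are finite.

In this paper we answer the question in the negative for Moishezon Calabi-Yau threefolds, that is, for smooth proper
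algebraic spaces. This is the class in which small resolutions of fibre products of elliptic surfaces naturally
live \cite{Sch,CvS0}. Our example is not K\"ahler (Proposition~\ref{prop.nonkahler}), so \emph{we do not settle the
question for smooth projective threefolds}.

The idea is easiest to see on periods. Consider the rational elliptic surfaces
\begin{equation}\label{equ.surfaces}
A_\lambda\colon\ y^2=x^3+(t-\lambda)^3x,\qquad\qquad B\colon\ y^2=x^3-3t^3x+2t^4 .
\end{equation}
The periods of the natural $3$-form on $A_\lambda\times_{\proj^1}B$ are Euler transforms
$\int(t-\lambda)^{-3/4}\varpi(t)\,dt$ of the periods $\varpi$ of $B$. The functions $\varpi$ uniformize the modular
curve, which has signature $(2,3,\infty)$. As in Katz's theory of middle convolution \cite{Ka}, the transform shifts
the local exponents, and here it turns the cusp into an elliptic point: the new signature is $(3,4,4)$.

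This alone proves little, since a compact curve inside a larger moduli space says nothing about the remaining
directions. The real problem is to find a smooth threefold with these periods and \emph{no other deformations}. The
fibre product is not one. Over $t=0$ and $t=\lambda$ its fibres are products of an elliptic curve with a reducible
Kodaira fibre, and their components contribute to $H^{2,1}$. We remove these contributions by logarithmic
transformations, of order $3$ on $A_\lambda$ and of order $4$ on $B$, which allow us to replace the two fibres by
smooth bielliptic surfaces.

Our first result is that this produces a simply connected Calabi-Yau threefold $X_\lambda$ with Hodge numbers
$(h^{1,1},h^{2,1})=(7,1)$, which is a small resolution of a projective threefold with two nodes
(Theorems~\ref{thm.construction} and \ref{thm.cohomology}). We then show that the $X_\lambda$ form a complete family,
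and that the second step $F^2$ of the Hodge filtration is constant along it (Theorem~\ref{thm.periods}). The main
result is Theorem~\ref{thm.main}: the periods of all Moishezon deformations of $X_\lambda$ lie on a compact Shimura
curve, attached to the quaternion algebra of discriminant $6$, and every degeneration has finite monodromy.

\bigskip
\section{Review of period maps for Moishezon threefolds}\label{sec.review}

By a \emph{Calabi-Yau threefold} we mean a compact connected Moishezon manifold $X$ of dimension $3$ with trivial
canonical bundle and $b_1(X)=0$. By a \emph{family} we mean a proper holomorphic submersion $\pi\colon\sY\to T$ onto
a connected complex manifold, all of whose fibres are Moishezon.

The cohomology of a Moishezon manifold has a Hodge decomposition \cite[Sec.~5]{DGMS}. By semicontinuity the Hodge
numbers are constant in a family. Hence the sheaves $R^q\pi_*\Omega^p_{\sY/T}$ are locally free and commute with base
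change, and the Hodge filtration defines holomorphic subbundles $F^p\subset R^3\pi_*\C\otimes\Oh_T$. As in the
K\"ahler case \cite[Ch.~10]{Vo}, the derivative of a section $\Omega$ of $F^3$ lies in $F^2$, and its class modulo
$F^3$ is the contraction of $\Omega$ with the Kodaira-Spencer class. For a Calabi-Yau threefold, contraction is an
isomorphism $H^1(X,\Theta_X)\simeq H^{2,1}(X)$.

\begin{lemma}\label{lem.HR}
For a Calabi-Yau threefold $X$, the Hermitian form $h(a,b)=i\int_Xa\wedge\overline{b}$ is positive definite on
$H^{3,0}(X)$ and negative definite on $H^{2,1}(X)$.
\end{lemma}

\begin{proof}
Choose a modification $\widetilde X\to X$ with $\widetilde X$ smooth and projective. The pull-back on $H^3$ is an
injective morphism of Hodge structures which preserves $h$. Since $b_5(\widetilde X)=b_1(\widetilde X)=0$, every class
in $H^3(\widetilde X)$ is primitive, and the Hodge-Riemann relations apply.
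\end{proof}

\begin{definition}
A \emph{degeneration} of $X$ is the pull-back of a family $\sY\to T$, having $X$ among its fibres, along a
holomorphic map $\Delta^*\to T$ from the punctured disc. Its \emph{monodromy} is the action of a generator of
$\pi_1(\Delta^*)$ on the third rational cohomology of the fibre.
\end{definition}

Suppose now that $h^{2,1}(X)=1$, and put
\[ \Pi=F^2H^3(X,\C),\qquad \D=\{[a]\in\proj(\Pi)\mid h(a,a)>0\}. \]
By Lemma~\ref{lem.HR} the form $h$ has signature $(1,1)$ on the plane $\Pi$, so $\D$ is a disc. Let
$H_\Z=H^3(X,\Z)/\text{torsion}$, and let $G$ be the group of automorphisms of $H_\Z$ which preserve the cup product
and the subspace $\Pi$. Since $H^3(X,\C)=\Pi\oplus\overline{\Pi}$, restriction to $\Pi$ embeds $G$ as a discrete
subgroup of $U(1,1)$. In particular $G$ acts properly discontinuously on $\D$, with finite stabilizers.

\begin{proposition}\label{prop.criterion}
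Let $X$ be a Calabi-Yau threefold with $h^{2,1}(X)=1$, and assume that $F^2$ is flat along a complete deformation of
$X$ over a disc. Then:
\begin{enumerate}
\item for every family $\sY\to T$ containing $X$, the bundle $F^2$ is flat, the monodromy group is contained in $G$,
and $F^3$ defines a holomorphic map $T\to G\backslash\D$;
\item if $G\backslash\D$ is compact, every degeneration of $X$ has monodromy of finite order.
\end{enumerate}
\end{proposition}

\begin{proof}
Near the point corresponding to $X$ the family is pulled back from the complete deformation. Thus the second
fundamental form of $F^2$ vanishes on an open subset of $T$, and hence everywhere. It follows that the monodromy
preserves $\Pi$. The line $F^3$ is contained in $F^2$ and is $h$-positive, which proves (1).

A degeneration with monodromy $g\in G$ gives a holomorphic map $\varphi$ from the upper half plane to $\D$ such that
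$\varphi(\tau+1)=g\varphi(\tau)$. By the Schwarz-Pick lemma, the hyperbolic distance between $\varphi(in)$ and
$g\varphi(in)$ tends to $0$ as $n\to\infty$. If $G\backslash\D$ is compact, we can choose $\gamma_n\in G$ so that the
points $z_n=\gamma_n\varphi(in)$ stay in a compact set. The elements $g_n=\gamma_ng\gamma_n^{-1}$ move $z_n$ by a
distance tending to $0$, so only finitely many of them are distinct. Along a subsequence $g_n$ is constant and $z_n$
converges to a fixed point of it. Therefore $g$ has finite order.
\end{proof}

\bigskip
\section{Logarithmic transformations and two Halphen surfaces}\label{sec.log}

We recall Kodaira's construction \cite[Sec.~V.13]{BHPV}. Let $S\to\proj^1$ be a relatively minimal rational elliptic
surface with a section, smooth over a disc $\Delta$ with coordinate $v$. After choosing a basis of the first homology
of the fibres we can write $S|_\Delta=(\Delta\times\C)/(\Z+\Z\tau(v))$. Let $\Delta'\to\Delta$ be the covering
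$v=s^m$, and let $S^\sharp=S\times_\Delta\Delta'$. The automorphism
\begin{equation}\label{equ.freeaction}
(s,z)\mapsto\left(e^{2\pi i/m}s,\ z+\tfrac1m\right)
\end{equation}
generates a free action of $\Z/m$ on $S^\sharp$. The map
\begin{equation}\label{equ.gluing}
(s,z)\mapsto\left(s^m,\ z-\frac{\log s}{2\pi i}\right)
\end{equation}
identifies the quotient with $S$ over the punctured disc. Gluing along this map gives a compact elliptic surface
$S'$, with a smooth fibre $F_0$ of multiplicity $m$ over $v=0$.

\begin{lemma}\label{lem.halphen}
The surface $S'$ is projective.
\end{lemma}

\begin{proof}
Its Euler number is still $12$, so $\chi(\Oh_{S'})=1$, and the canonical bundle formula gives $K_{S'}=-F_0$. Thus
$p_g=0$ and $q=0$. It follows that $b^+=1$ and that every integral class of degree $2$ is the class of a line bundle.
So there is a line bundle of positive square, and $S'$ is projective by \cite[Thm.~IV.6.2]{BHPV}.
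\end{proof}

Let $U=\proj^1\setminus\{0,1,\infty\}$ and $\lambda\in U$. We denote by $A_\lambda$ and $B$ the relatively minimal
elliptic surfaces defined by \eqref{equ.surfaces}. Up to constants their discriminants are $(t-\lambda)^9$ and
$t^8(t-1)$, and their fibres over the set $\Sigma=\{0,1,\lambda,\infty\}$ have the following types:
\begin{equation}\label{equ.table}
\begin{array}{c|cccc}
t&0&1&\lambda&\infty\\ \hline
A_\lambda&I_0&I_0&III^*&III\\
B&IV^*&I_1&I_0&III
\end{array}
\end{equation}
All the other fibres are smooth. We write $\alpha$ and $\beta$ for the relative form $dx/y$ on $A_\lambda$ and on $B$
respectively. They generate the relative dualizing sheaves over $t\ne\infty$, while $t\alpha$ and $t\beta$ generate
them near $t=\infty$.

\begin{definition}
We denote by $A'$ the logarithmic transform of $A_\lambda$ of order $3$ at $t=0$, and by $B'$ the logarithmic
transform of $B$ of order $4$ at $t=\lambda$.
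\end{definition}

We use the coordinates $v=t$ and $v=t-\lambda$. The two homology bases are arbitrary; when $\lambda$ varies we move
them by parallel transport. Thus $A'$ and $B'$ vary in holomorphic families over the universal covering
$\widetilde U$ of $U$. By a slight abuse we also write $\lambda$ for a point of $\widetilde U$.

\bigskip
\section{Smooth models of the fibre product}\label{sec.model}

The fibre product $J=A'\times_{\proj^1}B'$ is projective by Lemma~\ref{lem.halphen}. We modify it over $t=0$ and
$t=\lambda$.

Near $t=0$ put $t=s^3$. The substitution $(x,y)=(s^4\xi,s^6\eta)$ shows that the pull-back of $B$ to the punctured
$s$-disc extends to the smooth family of elliptic curves
\[ B^\flat\colon\ \eta^2=\xi^3-3s\xi+2,\qquad\qquad \beta=s^{-2}\,d\xi/\eta, \]
and the action of the covering group extends to $B^\flat$. Let $\Z/3$ act on $A_\lambda^\sharp$ by
\eqref{equ.freeaction}, and set
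\[ N_0=\big(A_\lambda^\sharp\times_{\Delta'}B^\flat\big)\big/(\Z/3). \]

Near $t=\lambda$ put $t-\lambda=s^4$. The substitution $(x,y)=(s^6\xi,s^9\eta)$ gives in the same way the constant
family
\[ A^\flat\colon\ \eta^2=\xi^3+\xi,\qquad\qquad \alpha=s^{-3}\,d\xi/\eta, \]
with an action of $\Z/4$, and we set
\[ N_\lambda=\big(A^\flat\times_{\Delta'}B^\sharp\big)\big/(\Z/4). \]

Both actions are free, so $N_0$ and $N_\lambda$ are smooth. Each of them is bimeromorphic to $J$ over the
corresponding disc, and isomorphic to $J$ over the punctured disc. Gluing them in, we get a compact complex space
$\overline X\to\proj^1$ bimeromorphic to $J$, with fibres of multiplicity $3$ and $4$ over $0$ and $\lambda$. By
\eqref{equ.gluing}, the open subset $X^*\subset\overline X$ lying over $\proj^1\setminus\Sigma$ comes with a
biholomorphism
\begin{equation}\label{equ.open}
X^*\simeq(A_\lambda\times_{\proj^1}B)|_{\proj^1\setminus\Sigma}.
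\end{equation}

A fibre product of two smooth surfaces can be singular only where both projections are critical. So $\overline X$ has
a single singular point, lying over $\infty$. The two fibres of type $III$ are pairs of tangent smooth rational
curves, say $C_1+C_1'\subset A'$ and $C_2+C_2'\subset B'$. At each tangency point the function $1/t$ has an $A_3$
singularity. We may therefore choose coordinates $(p_k,x_k)$ with $1/t=p_k(p_k+x_k^2)$ and $C_k=\{p_k=0\}$, and then
the singular point is
\[ p_1(p_1+x_1^2)=p_2(p_2+x_2^2). \]

Let $Z\to\overline X$ be the blow-up of the Weil divisor $C_1\times C_2=\{p_1=p_2=0\}$. It replaces the singular point
by a projective line and is an isomorphism elsewhere. In the chart $p_1=wp_2$ the equation of $Z$ is
\[ (w^2-1)p_2+wx_1^2-x_2^2=0, \]
and the other chart is symmetric. Hence the singularities of $Z$ are two nodes, at $w=\pm1$ and $p_2=x_1=x_2=0$.

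\begin{definition}
We denote by $X=X_\lambda$ a small resolution of the two nodes of $Z$, and by $f\colon X\to\proj^1$ the projection.
\end{definition}

The exceptional locus of $X\to\overline X$ is a chain of three smooth rational curves. In the coordinate $u=1/t$ the
surface $A_\lambda$ is $y^2=x^3+u(1-\lambda u)^3x$. Extracting a fourth root of $1-\lambda u$, we see that its germ
along the fibre $u=0$ does not depend on $\lambda$. The same is then true of $\overline X$, so the resolutions can be
chosen simultaneously, and the $X_\lambda$ are the fibres of a proper holomorphic submersion over $\widetilde U$.

\begin{theorem}\label{thm.construction}
The nodal threefold $Z$ is projective, and $X$ is a simply connected Calabi-Yau threefold with volume form
$\Omega=dt\wedge\alpha\wedge\beta$.
\end{theorem}

\begin{proof}
Take a general very ample divisor on $J$. Its strict transform $D\subset\overline X$ is Cartier, because
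$\overline X=J$ near the singular point. It is ample on the fibres over $t\neq0,\lambda$. The \'etale coverings used to
define $N_0$ and $N_\lambda$ are smooth families of abelian surfaces. In such a family the index of a nondegenerate
line bundle is constant, so $D$ is ample on the two multiple fibres as well. Thus $D$ is relatively ample, and
$\overline X$ and $Z$ are projective. In particular $X$ is Moishezon.

The form $\Omega$ is defined on $X^*$ by means of \eqref{equ.open}. Near $t=1$ and $t=\infty$ the dualizing sheaf of
$\overline X$ is the tensor product of $\omega_{\proj^1}$ with the two relative dualizing sheaves. It is generated by
$\Omega=t^{-2}dt\wedge t\alpha\wedge t\beta$. The translation in \eqref{equ.gluing} does not change $dv\wedge dz$.
Therefore the pull-backs of $\Omega$ to the coverings of $N_0$ and $N_\lambda$ are
\[ 3s^2ds\wedge\alpha\wedge s^{-2}\frac{d\xi}{\eta}\qquad\text{and}\qquad
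4s^3ds\wedge s^{-3}\frac{d\xi}{\eta}\wedge\beta, \]
which are holomorphic and nowhere zero. Since $X\to\overline X$ is small, $\Omega$ trivializes $K_X$.

The product of two fibres of type $III$ is simply connected. The fibre $X_\infty=f^{-1}(\infty)$ is obtained from it
by replacing a point with a chain of spheres, so it is simply connected too. A neighbourhood of $X_\infty$ retracts
onto it, so the fundamental group of a general fibre maps trivially to $\pi_1(X)$. Hence the surjection
$\pi_1(X^*)\to\pi_1(X)$ factors through
\[ \pi_1(\proj^1\setminus\Sigma)=\langle\gamma_0,\gamma_1,\gamma_\lambda,\gamma_\infty\mid
\gamma_0\gamma_1\gamma_\lambda\gamma_\infty=1\rangle. \]
Small discs transversal to the components of the four fibres give the relations
$\gamma_0^3=\gamma_1=\gamma_\lambda^4=\gamma_\infty=1$ in $\pi_1(X)$. As $3$ and $4$ are coprime, $\pi_1(X)$ is
trivial.
\end{proof}

Fibres of type $III\times III$ are a known obstacle to the projectivity of small resolutions, cf.
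\cite[Prop.~1.2]{KK}. In our case the obstacle is real.

\begin{proposition}\label{prop.nonkahler}
The manifold $X$ is not K\"ahler.
\end{proposition}

\begin{proof}
A K\"ahler Moishezon manifold is projective, so suppose that $X$ has an ample divisor $H$. The generic fibre of $f$
is a product of two curves of genus one. They are not geometrically isogenous, since only the first has constant
$j$-invariant. So a multiple of $H$ is linearly equivalent to a sum of divisors pulled back from $A'$ and $B'$ and of
components of fibres of $f$.

Near $t=\infty$ all these divisors come from Cartier divisors on $Z$. This is clear for the pull-backs, and it holds
for $C_1\times C_2$ by construction. It follows for the three other components, because sums such as
$C_1\times C_2+C_1\times C_2'$ are pull-backs. Therefore $H$ has degree zero on the exceptional curves of $X\to Z$, a
contradiction.
\end{proof}

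\bigskip
\section{The third cohomology group}\label{sec.cohomology}

In this section cohomology has rational coefficients. Let $j\colon\proj^1\setminus\Sigma\to\proj^1$ be the inclusion.
Let $V$ and $W$ be the local systems on $\proj^1\setminus\Sigma$ given by the first cohomology of the fibres of
$A_\lambda$ and of $B$. Writing $R^k=R^kf_*\Q$, we have by \eqref{equ.open}
\[ j^*R^1\simeq j^*R^3\simeq V\oplus W,\qquad j^*R^2\simeq\Q^2\oplus(V\otimes W). \]

\begin{theorem}\label{thm.cohomology}
We have $H^3(X)\simeq H^1(\proj^1,j_*(V\otimes W))$, and the restriction map $H^3(X)\to H^3(X^*)$ is injective. The
Hodge numbers of $X$ are $h^{1,1}=7$ and $h^{2,1}=1$.
\end{theorem}

\begin{proof}
Consider the natural maps $R^k\to j_*j^*R^k$. They are isomorphisms at $0$ and $\lambda$, because the cohomology of a
finite quotient is the invariant part of the cohomology. They are isomorphisms at $1$ by the K\"unneth formula,
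because this is true for a fibre of type $I_1$. The fibre $X_\infty$ has no cohomology in odd degree.

We claim that $R^2\to j_*j^*R^2$ is surjective at $\infty$. Let $\widetilde X$ be the blow-up of the nodes of $Z$. It
is smooth and projective, so the corresponding statement for $\widetilde X\to\proj^1$ is the local invariant cycle
theorem \cite[Cor.~6.2.9]{BBD}. The morphism $\widetilde X\to X$ is an isomorphism away from $X_\infty$, and the claim
follows by applying its Gysin map over a disc around $\infty$.

By \eqref{equ.table}, the local monodromy of $V$ is trivial at $0$ and $1$, and has eigenvalues $\pm i$ at $\lambda$
and $\infty$. That of $W$ has eigenvalues $e^{\pm2\pi i/3}$ at $0$, is a transvection at $1$, is trivial at $\lambda$,
and has eigenvalues $\pm i$ at $\infty$. In particular $V$, $W$ and $V\otimes W$ have neither invariants nor
coinvariants. Since $R^3$ embeds in $j_*j^*R^3$, we get $H^0(\proj^1,R^3)=0$. We also have
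$H^2(\proj^1,R^1)=H^2_c(\proj^1\setminus\Sigma,V\oplus W)=0$. The map $R^2\to j_*j^*R^2$ is surjective and its kernel
is supported at $\infty$, so the Leray spectral sequence gives
\[ H^3(X)=H^1(\proj^1,R^2)=H^1(\proj^1,j_*j^*R^2)=H^1(\proj^1,j_*(V\otimes W)). \]
The group $H^1(\proj^1,j_*j^*R^2)$ injects into $H^1(\proj^1\setminus\Sigma,j^*R^2)$. The latter injects into
$H^3(X^*)$, because $\proj^1\setminus\Sigma$ is an affine curve. This proves the first two assertions.

The local invariants of $V\otimes W$ at $0,1,\lambda,\infty$ have codimensions $4,2,4,2$. Thus
\[ -b_3(X)=\chi(\proj^1,j_*(V\otimes W))=2\cdot4-(4+2+4+2)=-4, \]
and $h^{2,1}=1$. The only fibre of $f$ with non-zero Euler number is $X_\infty$, for which it is $3\cdot3+3=12$. Hence
$2(h^{1,1}-h^{2,1})=12$.
\end{proof}

The manifolds $X_\lambda$ form a family only over $\widetilde U$. Their rational cohomology, however, descends to $U$.

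\begin{corollary}\label{cor.descent}
The groups $H^3(X_\lambda,\Q)$ are the pull-back of a local system on $U$. Its monodromy group $\Gamma$ preserves the
cup product and a lattice, and the class of $\Omega$ is a single-valued section of the associated holomorphic bundle.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.cohomology} and Poincar\'e duality,
\[ H^3(X)=\Image\big(H^3_c(X^*)\to H^3(X^*)\big), \]
and the cup product is induced by the pairing of $H^3_c(X^*)$ with $H^3(X^*)$. The right hand sides of
\eqref{equ.open} form a topological fibre bundle over $U$, on which $\Omega$ is globally defined. The image of
$H^3_c(X^*,\Z)$ is an invariant lattice.
\end{proof}

\bigskip
\section{The Picard-Fuchs equation}\label{sec.PF}

Put $\theta=t\de_t$ and $\vartheta=\lambda\de_\lambda$, and consider the hypergeometric operators
\begin{align*}
L&=\left(\theta+\tfrac13\right)\left(\theta+\tfrac23\right)-t\left(\theta+\tfrac34\right)\left(\theta+\tfrac54\right)
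 =\de_t\circ t^2(1-t)\circ\de_t+\tfrac29-\tfrac{15}{16}t,\\
P&=\left(\vartheta+\tfrac1{12}\right)\left(\vartheta+\tfrac5{12}\right)
 -\lambda\left(\vartheta+\tfrac12\right)\left(\vartheta+\tfrac34\right).
\end{align*}
The next lemma is classical; we include the computation in order to fix the exponents.

\begin{lemma}\label{lem.L}
The periods of $\beta$ are annihilated by $L$. The periods of $\alpha$ are constant multiples of
$k=(t-\lambda)^{-3/4}$.
\end{lemma}

\begin{proof}
The second assertion is the formula $\alpha=s^{-3}d\xi/\eta$ of Section~\ref{sec.model}. For the first, put
$x=t^{3/2}\xi$, $c=t^{-1/2}$ and $q=\xi^3-3\xi+2c$, so that $\beta=t^{-3/4}q^{-1/2}d\xi$. We have
\[ \left((1-c^2)\de_c^2-2c\,\de_c-\tfrac5{36}\right)q^{-1/2}
=\de_\xi\left(\frac{5\xi^4-21\xi^2+4c\xi+12}{18\,q^{3/2}}\right). \]
Since $c\,\de_c=-2\theta$, the operator on the left equals
$4t\theta(\theta+\frac12)-4(\theta-\frac1{12})(\theta-\frac5{12})$. The factor $t^{-3/4}$ replaces $\theta$ by
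$\theta+\frac34$, and this gives $-4L$.
\end{proof}

\begin{lemma}\label{lem.P}
The periods of $\Omega$ are annihilated by $P$.
\end{lemma}

\begin{proof}
The function $k$ is homogeneous of degree $-\frac34$ in $(t,\lambda)$, so $\vartheta k=-(\theta+\frac34)k$. Moreover
$\lambda\theta k=t(\theta+\frac34)k$, both sides being equal to $-\frac34\lambda t(t-\lambda)^{-7/4}$. Using
$(\theta+\frac14)\circ t=t(\theta+\frac54)$ we find
\[ Pk=\left(\theta+\tfrac13\right)\left(\theta+\tfrac23\right)k-\left(\theta+\tfrac14\right)\lambda\theta k=Lk. \]
The operator $L$ is self-adjoint. Therefore, whenever $L\varpi=0$,
\begin{equation}\label{equ.exact}
(Pk)\,\varpi=(Lk)\,\varpi-k\,(L\varpi)=\de_t\Big(t^2(1-t)\big(\varpi\,\de_tk-k\,\de_t\varpi\big)\Big).
\end{equation}

By Theorem~\ref{thm.cohomology}, every rational $3$-cycle of $X$ is homologous to a cycle in $X^*$. Integrating first
along the fibres of $f$, we write the corresponding period as the integral of $\alpha\wedge\beta\otimes dt$ over a
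$1$-cycle of $\proj^1\setminus\Sigma$ with coefficients in the dual of $V\otimes W$. By Lemma~\ref{lem.L} this is a
finite sum of integrals $\int_\sigma k\varpi\,dt$, where $\sigma$ is a compact path in $\proj^1\setminus\Sigma$
carrying a branch of $k$ and a solution $\varpi$ of $L$. The cycle condition says that the tensors $k\otimes\varpi$
cancel at the end points of the paths.

The paths can be kept fixed when $\lambda$ varies slightly, so we may apply $P$ under the integral sign. By
\eqref{equ.exact} the result is a sum of boundary terms. These are bilinear in $(k,\varpi)$, and hence they cancel.
\end{proof}

The exponents of $P$ are $-\frac5{12},-\frac1{12}$ at $0$, then $0,\frac14$ at $1$, and $\frac12,\frac34$ at $\infty$.
Up to the factor $\lambda^{-5/12}$ it is the equation of ${}_2F_1(\frac1{12},\frac13;\frac23;\lambda)$. Its monodromy is
irreducible, and the differences of its exponents are
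\begin{equation}\label{equ.angles}
\tfrac13,\qquad\tfrac14,\qquad\tfrac14 .
\end{equation}

\begin{theorem}\label{thm.periods}
In a flat trivialization over $\widetilde U$ we have $[\Omega]=\varphi_1e_1+\varphi_2e_2$, where $\varphi_1,\varphi_2$
is a basis of solutions of $P$, and $e_1,e_2\in H^3(X,\C)$ are linearly independent. At every point of $\widetilde U$
the family $\{X_\lambda\}$ is complete, and $F^2H^3(X_\lambda,\C)=\langle e_1,e_2\rangle$.
\end{theorem}

\begin{proof}
The class of $\Omega$ is not zero. By Lemma~\ref{lem.P} and Corollary~\ref{cor.descent}, its periods span a non-zero
space of solutions of $P$ which is stable under monodromy. By irreducibility they span all the solutions, and this is
the first assertion.

The Wronskian of $\varphi_1,\varphi_2$ has no zeros on $\widetilde U$. Hence at every point $[\Omega]$ and
$\de_\lambda[\Omega]$ form a basis of $\langle e_1,e_2\rangle$. Both lie in $F^2$, which has dimension $2$ by
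Theorem~\ref{thm.cohomology}, so $F^2=\langle e_1,e_2\rangle$. Since $\de_\lambda[\Omega]\notin F^3$, the
Kodaira-Spencer class is not zero, and it spans the one-dimensional space $H^1(X_\lambda,\Theta)$. Completeness
follows from the theorem of Kodaira and Spencer \cite{KS}.
\end{proof}

\bigskip
\section{Compactness of the period curve}\label{sec.compact}

We fix $\lambda$ and return to the notation $\Pi$, $\D$, $H_\Z$, $G$ of Section~\ref{sec.review}, for $X=X_\lambda$.

\begin{theorem}\label{thm.main}
The simply connected Calabi-Yau threefold $X$ has $h^{2,1}=1$ and the following properties.
\begin{enumerate}
\item The curve $G\backslash\D$ is compact. The image of $G$ in $\operatorname{Aut}(\D)$ is commensurable with the
triangle group of signature $(3,4,4)$.
\item The period map of every family containing $X$ takes values in $G\backslash\D$. The period map of the family
$\{X_\lambda\}$ omits at most finitely many points of this curve.
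\item Every degeneration of $X$ has monodromy of finite order.
\end{enumerate}
\end{theorem}

\begin{proof}
The sum of the numbers \eqref{equ.angles} is less than $1$. By Schwarz's theory (see e.g. \cite{Yo}), the projective
monodromy group of $P$ is the triangle group of signature $(3,4,4)$, acting cocompactly on a disc
$\D'\subset\proj^1$. The map $[\varphi_1:\varphi_2]$ sends $\widetilde U$ onto the complement in $\D'$ of the three
orbits of elliptic points.

By Theorem~\ref{thm.periods} we may identify this projective line with $\proj(\Pi)$, and the map with the period map.
The plane $\Pi$ is spanned by the values of $[\Omega]$, so it is preserved by the group $\Gamma$ of
Corollary~\ref{cor.descent}, and $\Gamma$ acts on $\proj(\Pi)$ through the triangle group. Since $\Gamma$ preserves the
cup product, it preserves $\D$. Its limit set $\de\D'$ is then contained in $\de\D$, so the two circles coincide. Both
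discs contain the image of the period map, and therefore $\D=\D'$.

The group $\Gamma$ preserves a lattice $\Lambda\subset H^3(X,\Q)$. Choose $N$ with
$N\Lambda\subset H_\Z\subset N^{-1}\Lambda$. Only finitely many lattices satisfy these inclusions, so the stabilizer
$\Gamma_0$ of $H_\Z$ has finite index in $\Gamma$. Thus $\Gamma_0$ is a subgroup of $G$ which acts cocompactly on $\D$.
As $G$ acts properly discontinuously, $\Gamma_0$ has finite index in $G$ too. This proves (1).

The elliptic points of the triangle group form finitely many $\Gamma_0$-orbits, which gives the second assertion of
(2). The remaining assertions follow from Proposition~\ref{prop.criterion}, whose hypotheses hold by
Theorem~\ref{thm.periods} and by (1).
\end{proof}

In Takeuchi's classification \cite{Ta}, the triangle group $(3,4,4)$ is arithmetic, and belongs to the quaternion
algebra over $\Q$ of discriminant $6$. In this sense $G\backslash\D$ is a Shimura curve.

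\begin{corollary}
The Yukawa coupling of $X_\lambda$ vanishes for every $\lambda$. For every degeneration of $X$ the limit mixed Hodge
structure on $H^3$ is pure. In particular $X$ has no point of maximally unipotent monodromy, no $K$-point and no
conifold point, in the terminology of \cite{CvS}.
\end{corollary}

\begin{proof}
The Yukawa coupling factors through the second fundamental form of $F^2$, which is zero. The weight filtration of a
limit mixed Hodge structure is defined by the logarithm of the unipotent part of the monodromy, which is zero by
Theorem~\ref{thm.main}.
\end{proof}

\begin{remark}
In Rohde's construction \cite{Ro} the bundle $F^2$ is flat because it is an eigenspace of an automorphism of the
threefold. Here the automorphism $(x,y)\mapsto(-x,iy)$ of $A_\lambda$ acts only on $X^*$. It induces an isometry $\rho$
of $H^3(X,\Q)$, which acts as $i$ on $\Pi$ and satisfies $\rho^2=-1$. However, $\rho$ does not preserve $H_\Z$.

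Indeed, suppose that it did, and write $\langle\,,\rangle$ for the cup product. Then
$\langle\rho a,b\rangle+i\langle a,b\rangle$ would be a unimodular Hermitian form of signature $(1,1)$ over $\Z[i]$.
Such a form has determinant $-1$, so it represents zero. The group $G$ would then contain a non-trivial unitary
transvection, contradicting the compactness of $G\backslash\D$. The same argument shows that, in any example with
$h^{2,1}=1$ and compact period curve, K\"ahler or not, $F^2$ cannot be the $i$-eigenspace of an automorphism.
\end{remark}

\end{document}
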